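\documentclass[12pt]{article}
\usepackage{amsmath,slashed}
\numberwithin{equation}{section}
\newcommand{\e}{\epsilon}
\newcommand{\MSb}{\overline{\rm MS}}

\begin{document}

\begin{center}
{\large\bf Two-loop dependence of the SU(N) coupling on\\ the size of an extra dimension}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
The gauge coupling of five-dimensional SU(N) theory on $S^1/Z_2$ is studied at two loops, with bulk fermions, brane fermions and localized kinetic terms. We sum all Kaluza-Klein modes and obtain in closed form the relation between the four-dimensional $\MSb$ coupling and the five-dimensional parameters. This determines the complete term of order $1/l$ in the dependence on the size $l$, beyond the known linear and logarithmic terms. Bulk and brane fermions are found to give different, color-dependent contributions. The graphs are evaluated in arbitrary dimension, and their poles reproduce the two-loop beta function of the zero modes.
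\end{abstract}

\section{Introduction}

A gauge field propagating in a compact extra dimension is seen in four dimensions as a tower of Kaluza-Klein (KK) modes. Loops of these modes make the coupling of the zero mode depend on the size $l$ of the extra dimension. If each mode is included once the energy exceeds its mass, the coupling evolves as a power of the energy \cite{DDG}. For SU(N) theory on $S^1/Z_2$ with bulk and brane fermions, Uekusa solved this evolution at one loop \cite{U}. His solution is linear in the number of KK modes and logarithmic in $l$.

The one-loop problem is now well understood. Bulk loops generate kinetic terms localized on the branes \cite{GGH,CMS}. In an effective field theory the power-law term is absorbed into the bulk coupling, and the whole tower leaves a calculable threshold correction \cite{CPRT}. This correction is known for general boundary conditions and masses, also in warped space \cite{CKS}. The one-loop renormalization of gauge-Yukawa theories on the orbifold has been studied recently in \cite{CIPP}.

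Less is known at the next order. With supersymmetry the power-like corrections can be obtained exactly \cite{HW}, and two-loop running with KK multiplicities has been analyzed \cite{ACD}. Without supersymmetry, the two-loop vacuum energy has been studied in \cite{GH}, where localized terms were shown to absorb its divergence on the orbifold. The work closest to ours is that of Laine and Schr\"oder \cite{LS}. For use in hot QCD, they calculated the two-loop coupling on a circle in arbitrary dimension. An orbifold adds graphs which violate KK momentum, graphs with brane fields, and insertions of localized terms. To our knowledge the two-loop threshold on the orbifold has not been calculated.

In this paper we will calculate it for the field content of \cite{U}. We will show that each two-loop graph is the sum of a circle graph and a single KK sum of elementary integrals. The result is Eq.~(\ref{main}), with the coefficients (\ref{c1}) and (\ref{c0}). Together with the known three-loop running of the zero modes, it raises the accuracy of the coupling by one order over the one-loop thresholds of \cite{CPRT,CKS}.

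Sec.~\ref{flat} gives the Lagrangian and the decomposition of the graphs, and Sec.~\ref{two} evaluates them. In Sec.~\ref{sol} we will solve for the coupling, examine its dependence on flavor, and check the result. Sec.~\ref{sum} contains a summary and discussions. The integrals are collected in the Appendix.

\section{A flat extra dimension}\label{flat}

We use Euclidean signature and dimensional regularization. Indices $\mu,\nu$ run over $d=4-2\e$ directions. Capital indices include also the direction 5, with coordinate $0\le y\le l$. The Dirac trace is ${\rm tr}\,1=4$, and the group factors are $C_A=N$, $C_F=(N^2-1)/2N$ and $T_F=1/2$. A KK momentum $m$ takes values in $(\pi/l){\bf Z}$.

\subsection{Lagrangian and localized terms}

The field $A_\mu$ is even and $A_5$ is odd, so that SU(N) is unbroken. There are $2N_f$ bulk fermions $\psi^i$, in $N_f$ pairs with opposite parities. There are also $n_f$ Dirac fermions $\chi$, distributed between the branes at $y_1=0$ and $y_2=l$. The Lagrangian is
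\begin{align}
{\cal L}={}&\frac{1}{4g^2}(F^a_{MN})^2+\bar\psi^i\gamma_MD_M\psi^i\nonumber\\
&+\sum_{k=1,2}\delta(y-y_k)\Big[\frac{1}{4g_k^2}(F^a_{\mu\nu})^2+r_k\bar\psi^i_+\gamma_\mu D_\mu\psi^i_++\bar\chi_k\gamma_\mu D_\mu\chi_k\Big].\label{lag}
\end{align}
Here $\psi_+$ is the even chirality, and each delta function has unit integral over the interval. In \cite{U} the localized gauge terms are written for the zero mode only. We keep them for all modes and add the terms $r_k$, since both are needed as counterterms. We define
\begin{equation}
r_A=\frac{g^2}{g_1^2}+\frac{g^2}{g_2^2},\qquad r_\psi=r_1+r_2,\qquad l_{A,\psi}=l+r_{A,\psi},\qquad \hat g^2=\frac{g^2}{l}.
\end{equation}
We will expand in $1/l$ at fixed five-dimensional parameters. Thus $r_{A,\psi}/l$ counts as one loop factor $\hat g^2/16\pi^2$.

We assume chiral flavor symmetry, four-dimensional parity, and Lorentz and reflection invariance of the bulk. Then (\ref{lag}) is complete to the order considered. Localized terms containing an odd field vanish, and $\bar\psi_+D_5\psi_-$ is removed by a field redefinition \cite{APS}. By dimensional analysis, the other allowed operators affect the coupling only at order $1/l^2$ or higher.

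In the $\MSb$ scheme the bare parameters are $g_B^2=\mu^{2\e}g^2$ and
\begin{equation}
r_{A,B}=r_A+\frac{\beta_Ag^2}{16\pi^2\e},\qquad r_{\psi,B}=r_\psi+\frac{\beta_\psi g^2}{16\pi^2\e},\label{ct}
\end{equation}
\begin{equation}
\beta_A=\frac{23}{12}C_A-\frac43T_Fn_f,\qquad \beta_\psi=\frac94C_F .
\end{equation}
These are Eqs.~(38) and (39) of \cite{CMS}, supplemented by the ordinary loop of the brane fermions. Counterterms do not depend on $l$, and $g^2$ and $r_{A,\psi}$ have the dimension of length. Hence (\ref{ct}) has no higher-order corrections. In four dimensions $g^2$ is constant and $\mu\,dr_{A,\psi}/d\mu=\beta_{A,\psi}\,g^2/8\pi^2$.

\subsection{Background field and one-loop threshold}

We take a constant background $F^a_{\mu\nu}=F_{\mu\nu}H^a$, with $H$ in the Cartan subalgebra and $H^aH^a=1$. It solves the field equations, so its effective action is gauge independent. At two loops we use the background Feynman gauge \cite{A}.

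All integrands are expanded in $F$ before integration. Every loop of the four-dimensional theory is then scaleless and vanishes. The $F^2$ term of the five-dimensional effective action per unit $d$-volume therefore equals $F^2/4g_{4,B}^2$, where $F^2=F_{\mu\nu}F_{\mu\nu}$ and $g_{4,B}$ is the bare four-dimensional coupling. We write
\begin{equation}
\frac1{g_{4,B}^2}=\frac{l_{A,B}}{g_B^2}+\delta_1+\delta_2,\label{bare}
\end{equation}
with $\delta_1$ and $\delta_2$ the one-loop and two-loop terms. Reducible graphs do not contribute, because no vector or scalar tadpole is linear in $F_{\mu\nu}$. The basic integrals are
\begin{equation}
J_a(m)=\int\frac{d^dp}{(2\pi)^d}\frac1{(p^2+m^2)^a},\qquad I_a=\sum_mJ_a(m),\qquad J_a(0)=0 .
\end{equation}

The localized terms weight the four-dimensional kinetic terms with a function $\rho(y)$, equal to 1 plus delta functions. In the gauge $A_5=0$ the quadratic action is diagonal in the solutions of $-f''=m^2\rho f$. Each level is therefore an ordinary massive adjoint vector or Dirac fermion. These contribute $(d-25)C_AJ_2/6$ and $4T_FJ_2/3$ to $\delta_1$, respectively \cite{LS}. To first order in $r/l$, perturbation theory gives the masses $n\pi/l_A$ and $n\pi/l_\psi$. With Eq.~(\ref{zeta}) we obtain
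\begin{equation}
\delta_1=\frac{\mu^{-2\e}}{16\pi^2\e}\Big[\Big(\frac74+\frac\e6\Big)C_A(2\mu l_{A,B})^{2\e}-\frac43T_FN_f(2\mu l_{\psi,B})^{2\e}\Big]\big(1+O(\e^2)\big).\label{d1}
\end{equation}

\subsection{Two-loop graphs on the orbifold}

The terms $r_{A,\psi}$ can be dropped in $\delta_2$. Following \cite{GGH,CMS}, we write the gauge propagator as
\begin{equation}
G_c(y-y')+{\cal P}G_c(y+y'),\qquad G_c(y)=\frac{g^2}{2l}\sum_me^{imy}G(m),
\end{equation}
with ${\cal P}={\rm diag}(1,\dots,1,-1)$. For the ghost ${\cal P}=1$. We call the second term reflected. Each vertex is half of an integral over the circle of length $2l$.

In a graph with two cubic vertices, the change $y'\to-y'$ exchanges reflected and unreflected lines. The eight terms are thus equal in pairs, and it suffices to keep those with at most one reflected line. With none, KK momentum is conserved and we have a circle graph. If line 1 is reflected, the vertices impose $\pm m_1+m_2+m_3=0$, so the momenta are $(0,m,-m)$.

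In the graph with one quartic vertex, a single reflected line is massless and gives zero. Two reflected lines have momenta $(m,-m)$. In both kinds of graph the factors of $g^2$ and $l$ combine to $\hat g^2/4$.

A pair of bulk fermions is equivalent to one unconstrained periodic fermion $(\psi^1+\psi^2)/\sqrt2$ on the circle. Only the gauge line can then be reflected, and the overall factor is $\hat g^2/2$. A brane fermion couples to $A_\mu$ alone, and the gauge propagator on its brane is $\hat g^2\sum_mG_{\mu\nu}(m)$. Hence
\begin{equation}
\delta_2=\hat g^2\Big[C_A^2(U_A+\tilde U_A)+2T_FN_f(U_\psi+\tilde U_\psi)+4T_Fn_fU_\chi\Big].\label{d2}
\end{equation}
Each $U$ is the coefficient of $F^2$ in the vacuum graphs, summed over KK momenta. A tilde denotes the twisted part, which is the part with reflected lines.

\section{Two-loop contributions}\label{two}

\subsection{Propagators}

For a component with $H=q$, the operator $\Pi=-iD$ obeys $[\Pi_\mu,\Pi_\nu]=iqF_{\mu\nu}$. A propagator is a straight Wilson line times a translation-invariant function \cite{NSVZ}. The Wilson lines cancel in our graphs, because the three charges add to zero. We use the Fourier transform of the remaining function, with momentum $P=(p,m)$. Multiplication by $\Pi$ from the left and from the right becomes
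\begin{equation}
L_M=P_M+\tfrac{iq}2F_{M\nu}\partial_\nu,\qquad R_M=P_M-\tfrac{iq}2F_{M\nu}\partial_\nu,\qquad \partial=\partial/\partial p .\label{LR}
\end{equation}
Put $h_{\mu\nu}=F_{\rho\mu}F_{\rho\nu}$. The inverses of $\Pi^2$, $\Pi^2\delta_{MN}+2iqF_{MN}$ and $\slashed\Pi$ are, to second order,
\begin{align}
S&=\frac1{P^2}+q^2\Big(\frac{2\,php}{P^8}-\frac{F^2}{2P^6}\Big),\\
G_{MN}&=\delta_{MN}S-\frac{2iqF_{MN}}{P^4}+\frac{4q^2h_{MN}}{P^6},\label{G}\\
S_\psi&=\frac{\slashed P}{P^2}-\frac{iq}2\frac{F_{\mu\nu}P_K\gamma_{K\mu\nu}}{P^4}+2q^2\Big(\frac{\slashed P\,php}{P^8}-\frac{\gamma hp}{P^6}\Big).\label{SF}
\end{align}
Here $\gamma_{KMN}$ is the antisymmetrized product. By rotational invariance we drop $F\wedge F$ and replace $h_{\mu\nu}$ by $F^2\delta_{\mu\nu}/d$ under the integrals. From now on only the coefficient of $F^2$ is written.

The three lines have $p_1+p_2+p_3=0$, and $\langle\cdots\rangle$ denotes the two $d$-dimensional integrations. We write $J^i_a=J_a(m_i)$ and
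\begin{gather}
B_{abc}=\Big\langle\frac1{P_1^{2a}P_2^{2b}P_3^{2c}}\Big\rangle,\qquad Y_1=B_{211},\qquad Z_1=\Big\langle\frac{(p_2-p_3)^2}{P_1^6P_2^2P_3^2}\Big\rangle,\nonumber\\
X=-\Big\langle\frac{\partial_1^2P_1^{-2}}{P_2^2P_3^2}\Big\rangle=2(d-4)Y_1+8m_1^2B_{311}.\label{XYZ}
\end{gather}
The integrals $Y_{2,3}$ and $Z_{2,3}$ are defined by permutation. Partial integration shows that $X$ is symmetric in the three lines and that
\begin{gather}
\Big\langle\frac{p_1^2}{P_1^6P_2^2P_3^2}\Big\rangle=\frac{2dY_1-X}8,\qquad \Big\langle\frac{p_1\cdot p_2}{P_1^4P_2^4P_3^2}\Big\rangle=-\frac X4,\nonumber\\
\Big\langle\frac{p_2^2}{P_1^4P_2^4P_3^2}+\frac{p_3^2}{P_1^4P_2^2P_3^4}\Big\rangle=\frac X4+\frac d2Y_1 .\label{id}
\end{gather}

\subsection{Gauge fields}

In units of $C_A^2$, the color sum replaces $q_i^2$ by $1$ and $q_iq_j$ by $-1/2$ for $i\ne j$. The cubic vertex is $V=\delta_{M_1M_2}(\Pi_1-\Pi_2)_{M_3}+{\rm cyclic}$. The three-gluon and ghost graphs give
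\begin{equation}
W=-\frac{\cal V}{12}-\frac16\sum_i{\cal G}_i,\qquad {\cal V}=\langle V^LV^RG_1G_2G_3\rangle,\qquad {\cal G}_1=\langle L_{2M}R_{3N}G_{1MN}S_2S_3\rangle .
\end{equation}
Here $V^L$ and $V^R$ are the vertex with $\Pi$ replaced by $L$ and $R$. Under the integral $\sum_iL_i=\sum_iR_i=0$.

Three expressions are needed repeatedly. From (\ref{LR}) we have $L\cdot R\,S=1+\frac12q^2\,\partial h\partial\,P^{-2}$. The integral of $S$ is $J_1-q^2F^2J_3/6$. With $i,j,k$ distinct, these give
\begin{equation}
t_i\equiv\langle L_i\cdot R_i\,S_1S_2S_3\rangle=-\frac16(J_1^jJ_3^k+J_3^jJ_1^k)-\frac X{2d}.\label{t}
\end{equation}
Also $F_{MN}L_MR_N=\frac{iq}2(F^2+2ph\partial)$ at lowest order. With $Q=\Pi_2-\Pi_3$, one partial integration then gives
\begin{equation}
\Big\langle F_{MN}L_{1M}R_{1N}\frac{-2iq_1}{P_1^4P_2^2P_3^2}\Big\rangle=\frac Xd-Y_1,\qquad
\Big\langle F_{MN}Q^L_MQ^R_N\frac{-2iq_1}{P_1^4P_2^2P_3^2}\Big\rangle=Y_1 .\label{mag}
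\end{equation}

Contracting the two vertices along lines 2 and 3, we find
\begin{equation}
V^L_{MJK}V^R_{NJK}=\tfrac12\delta_{MN}(Q^L\!\cdot Q^R+9L_1\!\cdot R_1)+(d-1)Q^L_MQ^R_N+\tfrac12Q^L_NQ^R_M-\tfrac92L_{1N}R_{1M}.
\end{equation}
Its trace is $3d\sum_iL_i\cdot R_i$. If instead lines 1 and 2 each carry a factor $F_{MN}$, the contraction is $F^2(P_1-P_2)^2+2p_1hp_1+2p_2hp_2+14p_1hp_2$. Eqs.~(\ref{id})--(\ref{mag}) now give the four parts of $\cal V$ in Table~\ref{tV}, where
\[
{\cal J}=\sum_{i\neq j}J^i_3J^j_1,\qquad {\cal K}=\sum_{i<j}J_2^iJ_2^j .
\]

\begin{table}[ht]
\centering
\caption{Contributions to $\cal V$, sorted by the terms of Eq.~(\ref{G}).}\label{tV}
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{ll}\hline\hline
$\delta_{MN}S$ on all lines & $3d\sum_it_i=-\frac d2{\cal J}-\frac92X$\\
$F_{MN}$ on one line & $(d-6)\sum_iY_i+\frac{27}{2d}X$\\
$h_{MN}$ on one line & $4{\cal J}+\frac{23}2\sum_iY_i+\frac{4d-2}d\sum_iZ_i+\frac{27}{4d}X$\\
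$F_{MN}$ on two lines & $10\sum_iY_i-2{\cal K}-\frac{18}dX$\\ \hline\hline
\end{tabular}
\end{table}

The ghost graph is symmetric in lines 2 and 3. We may therefore replace $L_{2M}R_{3N}$ by $(L_{1M}R_{1N}-Q^L_MQ^R_N)/4$, which gives
\[
{\cal G}_1=\tfrac12(t_1-t_2-t_3)-\frac{Y_1}4+\frac X{8d}-\frac{Z_1}d .
\]
The sum of the two graphs is
\begin{equation}
W=-\frac1{12}\Big[\frac{25-3d}6{\cal J}-2{\cal K}+(d+15)\sum_iY_i+\frac{d-1}d\Big(4\sum_iZ_i-\frac92X\Big)\Big].\label{W}
\end{equation}

The quartic graph contains two propagators at coincident points, with momenta $m$ and $m'$. Their symmetric parts are $\bar G_{MN}=\delta_{MN}(J_1-q^2F^2J_3/6)+4q^2h_{MN}J_3$, and they contribute $\frac14({\rm tr}\,\bar G\,{\rm tr}\,\bar G'-{\rm tr}\,\bar G\bar G')$. The antisymmetric parts contribute $J_2J_2'$ and $J_2J_2'/2$ in the two contractions where they enter. With no reflected line, and with both lines reflected ($\bar G\to{\cal P}\bar G$), we obtain respectively
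\begin{align}
{\cal E}&=\frac{d(23-d)}{24}(J_1J_3'+J_3J_1')+\frac32J_2J_2',\nonumber\\
\tilde{\cal E}&=\frac{-d^2+27d-48}{12}J_1J_3+\frac32(J_2)^2 .
\end{align}

The circle part is the sum of $W$ and $\cal E$ over KK momenta. With Eq.~(\ref{sums}) it becomes
\begin{equation}
U_A=\frac{4d^2-21d-7}2\,\Phi I_2^2-\frac{d-1}4\,\Psi I_1I_3,\label{UA}
\end{equation}
where
\begin{equation}
\Phi=\frac{(d-3)(d-4)}{d(d-2)(d-5)(d-7)},\qquad \Psi=\frac{(d-1)(d^2-31d+144)}{3d(d-7)} .
\end{equation}

Now we turn to the twisted part, with momenta $(0,m,-m)$. Reflection of line 1 subtracts twice its component polarized along direction 5. Let ${\cal V}^5$ and ${\cal G}^5$ be the graphs $\cal V$ and ${\cal G}_1$ with this polarization. Counting the choices of the reflected line gives
\begin{equation}
\tilde U_A=\sum_{m\ne0}\Big[3W+\tfrac12{\cal V}^5+{\cal G}^5+\tilde{\cal E}\Big].
\end{equation}
The relevant vertices are $V_{5\mu\nu}=2m\delta_{\mu\nu}$, $V_{55\mu}=(\Pi_1-\Pi_2)_\mu$, $V_{5\mu5}=(\Pi_3-\Pi_1)_\mu$ and $V_{555}=0$. Using (\ref{t}) and (\ref{mag}) again, we find
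\begin{align}
{\cal V}^5&=4m^2(d\,\Sigma+8B_{131}+2B_{122})+2\Big(2t_1+t_2-m^2\Sigma+Y_2+\frac{4Z_2}d\Big),\nonumber\\
{\cal G}^5&=-m^2\Sigma,\qquad \Sigma\equiv\langle S_1S_2S_3\rangle=\frac{\e(B_{311}+2B_{131})-4m^2B_{141}}d .
\end{align}
The integrals are listed in Table~\ref{tB}, in units of $\kappa=J_2(m)^2/[(1-\e)(1+2\e)]$. In these units, through order $\e^2$,
\begin{gather*}
3W=-\tfrac32-\tfrac73\e+\tfrac{179}{48}\e^2,\qquad \tfrac12{\cal V}^5+{\cal G}^5=\tfrac{29}6\e+\tfrac{47}6\e^2,\\
\tilde{\cal E}=\tfrac32-\tfrac13\e-\tfrac{61}{12}\e^2 .
\end{gather*}
The double pole in $\kappa$ cancels. Without expansion the sum is
\begin{align}
\tilde U_A&=\frac{\e\,(312+985\e+252\e^2-464\e^3-208\e^4-16\e^5)}{24(2-\e)(3+2\e)}\sum_{m\neq0}\kappa\nonumber\\
&=\Big(\frac{13}6\e+\frac{69}{16}\e^2+O(\e^3)\Big)\sum_{m\ne0}J_2(m)^2 .\label{TA}
\end{align}

\subsection{Bulk and brane fermions}

Let line 1 be the gauge field. The graph is
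\[
W_\psi=\tfrac12\big\langle{\rm tr}\,[\gamma_MS_\psi(P_2,q_2)\gamma_NS_\psi(-P_3,-q_3)]\,G_{1MN}\big\rangle .
\]
In units of $T_F$, the color sum gives
\[
q_1^2\to C_A,\qquad q_{2,3}^2\to C_F,\qquad q_1q_{2,3}\to-\tfrac12C_A,\qquad q_2q_3\to\tfrac12C_A-C_F .
\]
We multiply $G_{55}$ by a parameter $s$. Then $s=1$ is the circle graph, $s=-1$ is the twisted graph, and $s=0$ applies to brane fermions.

The contraction $\gamma_M\cdots\gamma_M$ with this weight multiplies $\gamma_\mu$, $\gamma_5$, $\gamma_{\mu\nu\rho}$ and $\gamma_{5\mu\nu}$ by $-(d+s-2)$, $-(d-s)$, $-(d+s-6)$ and $-(d-s-4)$, respectively. The trace of two triple products is ${\rm tr}\,\gamma_{IJK}\gamma_{LMN}=-4\delta^{IJK}_{LMN}$, where $\delta$ is the determinant of Kronecker symbols. Put
\[
w=p_2\cdot p_3,\qquad u=m_2m_3,\qquad {\cal N}=(d+s-2)w+(d-s)u .
\]
Inserting (\ref{G}) and (\ref{SF}), and using the symmetry of lines 2 and 3, we obtain
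\begin{equation}
W_\psi=C_A(w_1+w_2)+C_Fw_3+\big(C_F-\tfrac12C_A\big)w_4,\label{Wpsi}
\end{equation}
\begin{align}
w_1&=\Big\langle\frac{\cal N}{P_1^6P_2^2P_3^2}\Big(\frac{4p_1^2}{dP_1^2}-1\Big)\Big\rangle,\nonumber\\
w_2&=\Big\langle\frac{(1-2/d)w+u}{P_1^4P_2^2P_3^2}\Big(\frac8{P_1^2}+\frac2{P_2^2}+\frac2{P_3^2}\Big)\Big\rangle,\nonumber\\
w_3&=\frac8d\Big\langle\frac{{\cal N}p_2^2/P_2^2-(d+s-2)w}{P_1^2P_2^6P_3^2}\Big\rangle,\nonumber\\
w_4&=\Big\langle\frac{(d+s-6)(1-2/d)w+(d-s-4)u}{P_1^2P_2^4P_3^4}\Big\rangle .\label{wi}
\end{align}
The term $w_1$ comes from $S_1$, and $w_2$ from the last two terms of (\ref{G}). The term $w_3$ comes from the last term of (\ref{SF}), and $w_4$ from its middle term taken on both fermion lines.

For bulk fermions, $2(w+u)=P_1^2-P_2^2-P_3^2$. At $s=1$, Eq.~(\ref{id}) then gives
\begin{align}
w_1&=(d-1)\Big[\tfrac16J_3^1(J_1^2+J_1^3)-\frac X{4d}\Big],\nonumber\\
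w_2&=3Y_1+Y_2+Y_3-4J_3^1(J_1^2+J_1^3)-J_2^1(J_2^2+J_2^3)+\frac{8Z_1-X}{2d},\nonumber\\
w_3&=8(d-1)\Big[\tfrac1{12}J_3^2(J_1^3-J_1^1)-\frac{2dY_2-X}{16d}-\frac1d\Big\langle\frac w{P_1^2P_2^6P_3^2}\Big\rangle\Big],\nonumber\\
w_4&=\frac{d-5}2\Big[J_2^2J_2^3-Y_2-Y_3+\frac Xd\Big].\label{w1}
\end{align}
In the KK sum the symmetry of lines 1 and 3 replaces $w$ by $-p_2^2/2$ in $w_3$, and this term vanishes. The other terms give
\begin{equation}
U_\psi=\Big[\frac{(d-1)(d-5)(d-6)}2C_F-\frac{(d+1)(d^2-5d-4)}4C_A\Big]\Phi I_2^2+C_A\Psi I_1I_3 .\label{Upsi}
\end{equation}

For momenta $(0,m,-m)$ we add to (\ref{w1}) the terms of (\ref{wi}) proportional to $s-1$, using $u=-m^2$. In units of $\kappa$, with $m=1$, the result is
\begin{align}
w_1&=-\frac{(d+s-2)\e}{2d}+\frac{4(s-1)\e}dB_{311},\qquad w_2=2\e-\frac12+\frac{4Z_1-\e}d,\nonumber\\
w_3&=-\frac{4(d+s-2)\e(1-\e^2)}{3d}+\frac{16(s-1)}d(B_{131}-B_{141}),\nonumber\\
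w_4&=(d+s-6)\Big(\frac\e d-\frac{\e(1+2\e)}2\Big)+2(s-1)B_{122}.\label{ws}
\end{align}
Setting $s=-1$, we find
\begin{equation}
\tilde U_\psi=\Big[-\Big(\frac94\e+\frac18\e^2\Big)C_F+\Big(\frac56\e-\frac{31}{72}\e^2\Big)C_A+O(\e^3)\Big]\sum_{m\ne0}J_2(m)^2 .\label{Tpsi}
\end{equation}

For brane fermions, $s=0$ and the masses are $(m,0,0)$. The term $w_3$ vanishes identically. The integrals (\ref{brane}) give
\[
w_1=-\frac{\e(1-\e)}{3d}\lambda,\qquad w_2=0,\qquad w_4=\frac{2\e(1+\e)}d\lambda,
\]
where $\lambda=J_2(m)^2\,\Gamma(1+2\e)\Gamma(1-\e)/\Gamma(1+\e)$. Therefore
\begin{equation}
U_\chi=\Big[\Big(\frac12\e+\frac34\e^2\Big)C_F-\frac13(\e+\e^2)C_A+O(\e^3)\Big]\sum_{m\ne0}J_2(m)^2 .\label{Uchi}
\end{equation}

\section{Solution of gauge couplings}\label{sol}

\subsection{Renormalized coupling}

We insert (\ref{UA}), (\ref{TA}), (\ref{Upsi}), (\ref{Tpsi}) and (\ref{Uchi}) into (\ref{d2}). The expansion uses (\ref{zeta}), together with $\Phi=-\frac\e{12}(1-\frac{19}6\e+\cdots)$ and $\Psi=-3+O(\e)$. Writing $\Lambda=\log2\mu l$, we obtain
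\begin{equation}
\mu^{2\e}\delta_2=\frac{\hat g^2}{(16\pi^2)^2}\Big[\rho_1\Big(\frac1\e+4\Lambda\Big)+\rho_0\Big].
\end{equation}
The contributions to $\rho_1$ and $\rho_0$ are given in Table~\ref{trho}.

\begin{table}[ht]
\centering
\caption{Contributions to $\rho_1$ and $\rho_0$. Each entry is multiplied by the factor in the second column.}\label{trho}
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{lccc}\hline\hline
 & factor & $\rho_1$ & $\rho_0$\\ \hline
gauge, circle & $C_A^2$ & $\frac98$ & $\frac38\zeta(3)-\frac{127}{48}$\\
gauge, twisted & $C_A^2$ & $-\frac{13}6$ & $-\frac{69}{16}$\\
bulk fermion, circle & $T_FN_f$ & $-\frac12C_F-\frac53C_A$ & $\frac5{12}C_F+(\frac{169}{36}-\zeta(3))C_A$\\
bulk fermion, twisted & $T_FN_f$ & $\frac92C_F-\frac53C_A$ & $\frac14C_F+\frac{31}{36}C_A$\\
brane fermion & $T_Fn_f$ & $-2C_F+\frac43C_A$ & $-3C_F+\frac43C_A$\\ \hline\hline
\end{tabular}
\end{table}

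The counterterms (\ref{ct}), inserted into (\ref{d1}), add a term of the same order,
\begin{equation}
\frac{\hat g^2}{(16\pi^2)^2}\Big[C_A\beta_A\Big(\frac7{2\e}+7\Lambda+\frac13\Big)-\frac83T_FN_f\beta_\psi\Big(\frac1\e+2\Lambda\Big)\Big].
\end{equation}
On the left side of (\ref{bare}) we have
\begin{equation}
\frac{\mu^{2\e}}{g_{4,B}^2}=\frac1{g_4^2}+\frac{\beta_0}{16\pi^2\e}+\frac{\beta_1g_4^2}{2(16\pi^2)^2\e},
\end{equation}
where $\beta_0$ and $\beta_1$ are the beta function coefficients of the zero modes. The poles on the two sides agree if
\begin{align}
\beta_0&=\beta_A+\tfrac74C_A-\tfrac43T_FN_f=\tfrac{11}3C_A-\tfrac43T_F(N_f+n_f),\nonumber\\
\beta_1&=2\rho_1+7C_A\beta_A-\tfrac{16}3T_FN_f\beta_\psi=\tfrac{34}3C_A^2-\big(4C_F+\tfrac{20}3C_A\big)T_F(N_f+n_f).\label{beta}
\end{align}
These are the known values \cite{CJ}, so all poles cancel.

The finite terms give the solution for $\alpha=g_4^2/4\pi$,
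\begin{align}
\alpha^{-1}(\mu)={}&\frac{4\pi l_A}{g^2}+\frac1{4\pi}\Big[\frac72C_A\log2\mu l_A+\frac{C_A}6-\frac83T_FN_f\log2\mu l_\psi\Big]\nonumber\\
&+\frac{\alpha(\mu)}{16\pi^2}\big[c_1\log2\mu l+c_0\big]+O(l^{-2}),\label{main}
\end{align}
with
\begin{align}
c_1={}&\frac{37}4C_A^2+T_FN_f\Big(4C_F-\frac{40}3C_A\Big)-T_Fn_f(8C_F+4C_A),\label{c1}\\
c_0={}&\Big(\frac38\zeta(3)-\frac{455}{72}\Big)C_A^2+T_FN_f\Big[\frac23C_F+\Big(\frac{50}9-\zeta(3)\Big)C_A\Big]\nonumber\\
&+T_Fn_f\Big(\frac89C_A-3C_F\Big).\label{c0}
\end{align}
Here $l_A$ and $l_\psi$ are evaluated at the scale $\mu$, and $O(l^{-2})$ allows for powers of $\log\mu l$. The coefficient $c_1$ could be inferred from the renormalization group and the one-loop results. The constant $c_0$ requires the two-loop calculation.

\subsection{Dependence on size, energy and flavor}

Let $b_{\rm KK}=-\frac72C_A+\frac83T_FN_f$ be the one-loop coefficient of a KK level, as in \cite{U}. Expansion of (\ref{main}) in the size gives
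\begin{align}
\alpha^{-1}(\mu)={}&\frac{4\pi(l+r_A)}{g^2}-\frac{b_{\rm KK}}{4\pi}\log2\mu l+\frac{C_A}{24\pi}\nonumber\\
&+\frac1{4\pi l}\Big[\frac72C_Ar_A-\frac83T_FN_fr_\psi+\frac{g^2}{16\pi^2}(c_1\log2\mu l+c_0)\Big]+O(l^{-2}).
\end{align}
The first line is the known one-loop result, and the second is the complete $1/l$ term. For $N_f=0$ it contains no parameter beyond those of the first line. For $N_f\ne0$ the only additional parameter is $r_\psi$, which is measured by the KK fermion masses.

Above the compactification scale, the running coupling of the five-dimensional theory is $\alpha_5^{-1}(E)=4\pi l_A(E)/g^2$. This is the combination of bulk and brane couplings used in \cite{U}. We match at the scale $\mu_0$ defined by $2\mu_0l_A(\mu_0)=1$. Then (\ref{ct}) and (\ref{main}) give
\begin{equation}
\alpha_5^{-1}(E)=\alpha^{-1}(\mu_0)+\frac{\beta_A}{2\pi}\log\frac E{\mu_0}-\frac{C_A}{24\pi}+\frac{2T_FN_f}{3\pi}\log\frac{l_\psi(\mu_0)}{l_A(\mu_0)}-\frac{c_0\,\alpha(\mu_0)}{16\pi^2},\label{high}
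\end{equation}
up to $O(l^{-2})$. The value $\alpha(\mu_0)$ follows from a low-energy input by ordinary four-dimensional running.

In \cite{U}, the first $n$ levels add $\frac{b_{\rm KK}}{2\pi}(n\log\frac\pi{El}+\log n!)$ to the zero-mode running, where $n$ is the integer part of $El/\pi$. For large $n$, Stirling's formula turns this into
\[
\frac{b_{\rm KK}}{4\pi}\log2El-\frac{b_{\rm KK}}{2\pi^2}El .
\]
The first term reproduces the one-loop logarithm in (\ref{high}). The second is proportional to $l$, and is the cutoff-dependent shift of $1/g^2$ which is absent in the $\MSb$ scheme. Thus (\ref{high}) is the two-loop extension of that solution.

Table~\ref{tc} shows the coefficients for the numbers of color and flavor chosen in \cite{U}. At one loop the fermion terms carry only the factor $T_F$. At equal $l_\psi$ they therefore cancel between two groups with the same $(N_f,n_f)$. At two loops they carry $C_A$ and $C_F$, and this cancellation is lost.

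Moving one flavor from a brane to the bulk raises $c_0$ by $T_F[\frac{11}3C_F+(\frac{14}3-\zeta(3))C_A]$, which is positive for every $N$. For $N=3$, $(N_f,n_f)=(0,6)$ and $\alpha=0.1$, the term $c_0\alpha/16\pi^2$ is $-0.036$. This is about as large as the one-loop constant $C_A/24\pi=0.040$.

\begin{table}[ht]
\centering
\caption{The coefficients $(c_1,c_0)$.}\label{tc}
\begin{tabular}{ccc}\hline\hline
$(N_f,n_f)$ & $N=2$ & $N=3$\\ \hline
$(0,0)$ & $(37,\ -23.47)$ & $(83.25,\ -52.82)$\\
$(6,0)$ & $(-34,\ 4.15)$ & $(-20.75,\ -10.97)$\\
$(3,3)$ & $(-19.5,\ -10.37)$ & $(-2.75,\ -33.89)$\\
$(0,6)$ & $(-5,\ -24.89)$ & $(15.25,\ -56.82)$\\ \hline\hline
\end{tabular}
\end{table}

\subsection{Checks}

Eq.~(\ref{beta}) tests the poles for each of the five color and flavor structures separately. Three further checks test the dependence on $d$, which determines the finite parts.

First, $4(C_A^2U_A+T_FN_fU_\psi)$ agrees for all $d$ with Eq.~(2.22) of \cite{LS}, when the antiperiodic one-loop sums there are replaced by periodic ones. The circle parts are thus due to \cite{LS}, and we have rederived them as a test of (\ref{W}) and (\ref{Wpsi}).

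Second, Eq.~(\ref{ws}) at $s=0$ describes a heavy quark in ordinary QCD. It gives
\[
W_\psi=\Big[\Big(-\tfrac32\e+\tfrac{13}{12}\e^2\Big)C_F+\Big(\tfrac56\e-\tfrac89\e^2\Big)C_A+O(\e^3)\Big]J_2(m)^2 .
\]
After $\MSb$ mass renormalization, the ratio of the couplings below and above the threshold at $\mu=m$ is $1+T_F(\frac29C_A-\frac{13}{48}C_F)(\alpha/\pi)^2$. For $N=3$ the coefficient is the known value $11/72$ \cite{G}.

Third, the circle and twisted parts both have a pole at $d=2$. On the circle this infrared pole is attributed to the massless scalar $A_5$. The orbifold has no such scalar, so the poles should cancel. We use $\zeta(2)^2=\frac52\zeta(4)$ and measure the residues in units of $\zeta(4)(l/\pi)^4/16\pi^2$. Those of $U_A$ and $\tilde U_A$ are $-\frac{287}{30}$ and $+\frac{287}{30}$. Those of $U_\psi$ and $\tilde U_\psi$ are $4C_F-\frac{11}{15}C_A$ and its negative.

\section{Summary and discussions}\label{sum}

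We have calculated the two-loop dependence of the SU(N) coupling on the size of a flat extra dimension, with all KK modes included. The graphs on $S^1/Z_2$ were reduced to circle graphs and to single sums over KK levels. The new ingredients are the twisted parts (\ref{TA}) and (\ref{Tpsi}), the brane part (\ref{Uchi}), and their combination with the localized terms.

The result (\ref{main}) shows that the coupling remains calculable at this order, although the theory is not renormalizable. Its $1/l$ term is fixed by the bulk coupling and the localized kinetic terms. Unlike the one-loop term, it ties the flavor dependence to the number of colors. The derivation uses the gauge group only through $C_A$, $C_F$ and $T_F$, so it holds for any simple group with fermions in one irreducible representation.

Our result concerns the $\MSb$ couplings and assumes that the localized terms are small compared with $l$. We have not calculated the two-loop momentum dependence of Green functions near the KK masses, and we have not treated a warped metric. It would be interesting to extend the calculation to boundary conditions which break the gauge group. The decomposition of Sec.~\ref{flat} would still apply, with new color weights and with sums over half-integer momenta. This would give the two-loop thresholds of orbifold grand unified theories.

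\appendix
\section{Integrals and Kaluza-Klein sums}

The one-loop integral is $J_a=\Gamma(a-d/2)|m|^{d-2a}/[(4\pi)^{d/2}\Gamma(a)]$. We include the $\MSb$ factor $(\mu^2e^{\gamma_E}/4\pi)^\e$ for each loop. From $\zeta(x)=-\frac12(2\pi)^x(1+O(x^2))$ and $\zeta'(-2)=-\zeta(3)/4\pi^2$ we have
\begin{equation}
I_2=-\frac{(2\mu l)^{2\e}}{16\pi^2\e},\qquad \sum_{m\ne0}J_2(m)^2=-\frac{(2\mu l)^{4\e}}{(16\pi^2\e)^2},\qquad I_1I_3=\frac{\zeta(3)}{6(16\pi^2)^2}.\label{zeta}
\end{equation}
The first two have relative errors $O(\e^2)$, and the last has error $O(\e)$.

\paragraph{Double sums.}
For $m_1+m_2+m_3=0$, each $B_{abc}$ is a finite sum of products of powers of two of the masses, with exponents $d$ minus an integer \cite{DNS}. The double sums thus converge absolutely for sufficiently negative ${\rm Re}\,d$. They can be relabeled there and then continued in $d$. A general formula for them is given in \cite{DNS}, but the few cases we need follow quickly by partial integration \cite{CT}.

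The vanishing of the integral of $\partial_1\cdot p_1$ at fixed $p_2$ gives
\begin{equation}
(d-2a-c)B_{abc}+2m_1(am_1B_{a+1,b,c}-cm_3B_{a,b,c+1})=c(B_{a-1,b,c+1}-B_{a,b-1,c+1}).\label{R}
\end{equation}
We multiply this by $m_3$ and add the equation with lines 1 and 3 exchanged:
\begin{multline}
[(d-2a-c)m_3+(d-a-2c)m_1]B_{abc}\\
=cm_3(B_{a-1,b,c+1}-B_{a,b-1,c+1})+am_1(B_{a+1,b,c-1}-B_{a+1,b-1,c}).\label{R2}
\end{multline}
Let $\bar Y,u_1,u_2,v_1,v_2$ be the KK sums of
\[
B_{211},\qquad m_1^2B_{221},\qquad m_1m_2B_{221},\qquad m_1^2B_{311},\qquad (m_2-m_3)^2B_{311}.
\]
We sum (\ref{R}) for $abc=211$ and $112$. We also sum $m_2$ times (\ref{R2}) for $131$ and $221$, and $m_3$ times (\ref{R2}) for $311$. Odd sums vanish, and $m^2J_{a+1}=(1-d/2a)J_a$. In the order stated, the five equations are
\begin{gather}
(d-6)\bar Y+4v_1-2u_2=-I_2^2,\qquad (d-4)\bar Y+2u_1+2v_1=0,\nonumber\\
(d-3)v_1=2u_2,\qquad (d-4)u_1+u_2+v_1=0,\nonumber\\
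(d-7)v_2-(d-3)v_1-4u_1=4(d-4)I_1I_3 .
\end{gather}
They give $v_1=-(d-4)^2\bar Y/(d-7)$ and $v_2=(d-4)[4I_1I_3-(d-2)\bar Y]/(d-7)$, and they fix $\bar Y$. By (\ref{XYZ}), the sums of $X$ and $Z_i$ are $\bar X=2(d-4)\bar Y+8v_1$ and $\bar Z=4I_1I_3-\bar Y-v_2$. Thus
\begin{gather}
\bar Y=-\frac{I_2^2}{(d-2)(d-5)},\qquad \bar X=-\frac{6(d-3)(d-4)}{d-7}\bar Y,\nonumber\\
\bar Z=\frac{(d^2-7d+15)\bar Y-12I_1I_3}{d-7}.\label{sums}
\end{gather}
The sums of $\cal J$ and $\cal K$ are $6I_1I_3$ and $3I_2^2$.

\paragraph{Masses $(0,m,-m)$.}
The standard formula, quoted as Eq.~(3.8) of \cite{DNS}, is
\begin{equation}
B_{abc}=\frac{\Gamma(\frac d2-a)\Gamma(a+b-\frac d2)\Gamma(a+c-\frac d2)\Gamma(a+b+c-d)}{(4\pi)^d\,\Gamma(b)\Gamma(c)\Gamma(\frac d2)\Gamma(2a+b+c-d)}\,|m|^{2(d-a-b-c)} .
\end{equation}
It gives Table~\ref{tB}. For $Z_i$ we use $(p_2-p_3)^2=2P_2^2+2P_3^2-P_1^2-(m_2-m_3)^2$ and its permutations.

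\begin{table}[ht]
\centering
\caption{Integrals for masses $(0,m,-m)$, in units of $\kappa$ with $m=1$.}\label{tB}
\renewcommand{\arraystretch}{1.5}
\begin{tabular}{cc|cc}\hline\hline
$J_1J_3$ & $-\frac12\e(1+2\e)$ & $B_{122}$ & $\e^2$\\
$(J_2)^2$ & $(1-\e)(1+2\e)$ & $B_{131}$ & $\frac12\e(1+\e)$\\
$Y_1$ & $-\frac12$ & $B_{311}$ & $\frac{\e}{2(3+2\e)}$\\
$Y_2=Y_3$ & $\frac12(1+2\e)$ & $B_{141}$ & $\frac1{12}\e(2+\e)(1+2\e)$\\
$Z_1$ & $\frac{3-2\e}{2(3+2\e)}$ & $X$ & $2\e$\\
$Z_2=Z_3$ & $-\frac12(1+5\e+5\e^2)$ & $\langle w/(P_1^2P_2^6P_3^2)\rangle$ & $-\frac14(1+\e)$\\ \hline\hline
\end{tabular}
\end{table}

\paragraph{Masses $(m,0,0)$.}
We first integrate the massless loop, using $2w=p_1^2-p_2^2-p_3^2$. With $k=\Gamma(\e)\Gamma(1-\e)^2/[(4\pi)^{d/2}\Gamma(2-2\e)]$,
\begin{gather}
\int\frac w{p_2^2p_3^2}=\frac k2(p_1^2)^{1-\e},\qquad \int\frac w{p_2^4p_3^2}=-\frac{d-2}2k\,(p_1^2)^{-\e},\nonumber\\
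\int\frac w{p_2^4p_3^4}=\frac{(d-3)(d-4)}2k\,(p_1^2)^{-1-\e},\nonumber\\
\int\frac{d^dp_1}{(2\pi)^d}\frac{(p_1^2)^{-\nu}}{(p_1^2+m^2)^a}=\frac{\Gamma(\frac d2-\nu)\Gamma(a+\nu-\frac d2)}{(4\pi)^{d/2}\Gamma(a)\Gamma(\frac d2)}|m|^{d-2a-2\nu}.\label{brane}
\end{gather}
The last integral at $(a,\nu)=(2,\e)$, multiplied by $(d-2)k$, equals $\lambda$. Relative to this value, the cases $(3,\e-1)$, $(4,\e-2)$ and $(1,1+\e)$ are $1-\e$, $(1-\e)(3-2\e)/3$ and $1/(1-2\e)$.

\begin{thebibliography}{99}
\bibitem{DDG} K.~R.~Dienes, E.~Dudas and T.~Gherghetta, Phys.\ Lett.\ B436 (1998) 55; Nucl.\ Phys.\ B537 (1999) 47.
\bibitem{U} N.~Uekusa, hep-th/0701159.
\bibitem{GGH} H.~Georgi, A.~K.~Grant and G.~Hailu, Phys.\ Lett.\ B506 (2001) 207.
\bibitem{CMS} H.-C.~Cheng, K.~T.~Matchev and M.~Schmaltz, hep-ph/0204342.
\bibitem{CPRT} R.~Contino, L.~Pilo, R.~Rattazzi and E.~Trincherini, hep-ph/0108102.
\bibitem{CKS} K.~Choi, I.-W.~Kim and C.~S.~Shin, arXiv:1001.1473.
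\bibitem{CIPP} G.~Cacciapaglia, W.~Isnard, R.~Pasechnik and A.~Preda, arXiv:2601.00453.
\bibitem{HW} A.~Hebecker and A.~Westphal, hep-th/0407014.
\bibitem{ACD} A.~Abdalgabar, A.~S.~Cornell, A.~Deandrea, H.~M.~Esmaeil and M.~O.~Khojali, arXiv:2608.23555.
\bibitem{GH} G.~von Gersdorff and A.~Hebecker, hep-th/0504002.
\bibitem{LS} M.~Laine and Y.~Schr\"oder, hep-ph/0503061.
\bibitem{APS} F.~del Aguila, M.~P\'erez-Victoria and J.~Santiago, hep-ph/0601222.
\bibitem{A} L.~F.~Abbott, Nucl.\ Phys.\ B185 (1981) 189.
\bibitem{NSVZ} V.~A.~Novikov, M.~A.~Shifman, A.~I.~Vainshtein and V.~I.~Zakharov, Fortsch.\ Phys.\ 32 (1984) 585.
\bibitem{CJ} W.~E.~Caswell, Phys.\ Rev.\ Lett.\ 33 (1974) 244; D.~R.~T.~Jones, Nucl.\ Phys.\ B75 (1974) 531.
\bibitem{G} A.~Grozin, arXiv:1212.5144, and references therein.
\bibitem{DNS} A.~I.~Davydychev, P.~Navarrete and Y.~Schr\"oder, arXiv:2312.17367.
\bibitem{CT} K.~G.~Chetyrkin and F.~V.~Tkachov, Nucl.\ Phys.\ B192 (1981) 159.
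\end{thebibliography}

\end{document}
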